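\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathsf T}
\newcommand{\Hc}{\mathsf H}
\newcommand{\Rc}{\mathsf R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dd}{\,\mathrm d}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{The discrete Baras--Goldstein theorem:\\
exact blow-up profile and continuum limit in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
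\begin{document}
\maketitle

\begin{abstract}
We determine the behavior under mesh refinement of the lattice heat equation with an inverse-square potential, on both sides of the sharp discrete Hardy constant $C(N)$. Above this threshold we find the asymptotic form of the solution, with relative error tending to zero, for every nonnegative $L^2$ datum, and the time at which blow-up reaches each point. At or below it we prove convergence of the semigroups in operator norm, with explicit rates, after removing one zero mode at the threshold when $N\ge10$. In the case $N=9$, $\lambda=C(9)$, left open by Lizama, the limit is generated by the Krein extension and not by the Friedrichs extension. The proof includes the bound $C(9)\ge34/3$. We also determine how the growth exponent vanishes at the threshold in every dimension. In dimension nine, mesh-dependent couplings produce every selfadjoint realization of the continuum operator.
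\end{abstract}

\section{Introduction and main results}

For the equation $\partial_tu=\Delta u+\lambda|x|^{-2}u$ in $\R^N$, $N\ge3$, Baras and Goldstein \cite{BG} showed that the Hardy constant $A_N=(N-2)^2/4$ separates existence of positive solutions from complete instantaneous blow-up. On a lattice the potential is bounded, and the dichotomy appears only as the mesh tends to zero. Lizama \cite{L3} proved that the dividing coupling is then the sharp discrete Hardy constant $C(N)$. Above it, he found the leading order of the logarithm of the solution. At or below it, he proved strong convergence to the Friedrichs evolution, except for $N=9$, $\lambda=C(9)$. We sharpen both halves of this theorem and settle the remaining case.

\subsection{The lattice equation and its blow-up profile}

Let $\Omega=\Z^N\setminus\{0\}$. All functions are real, and lattice functions vanish at the origin. Put
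\[
 Lv(n)=2Nv(n)-\sum_{m\sim n}v(m),\qquad
 \E[v]=\sum_{\{m,n\}:\,m\sim n}(v(m)-v(n))^2,\qquad
 M[v]=\sum_{n\in\Omega}\frac{v(n)^2}{|n|^2},
\]
where $\E$ includes the edges at the origin. Then $C(N)$ is the infimum of $\E/M$ over the nonzero finitely supported functions. By work of Alpay \cite{Al3,Al} and Lizama \cite{L1},
\begin{equation}\label{transition}
 C(N)=A_N\quad(3\le N\le8),\qquad 0<C(N)<A_N\quad(N\ge9).
\end{equation}
Let $H_\lambda=L-\lambda|n|^{-2}$. On $\ell_h^2=\ell^2(h\Omega,h^N)$, the operator $H_\lambda^h=-\Delta_h-\lambda|x|^{-2}$ is unitarily equivalent to $h^{-2}H_\lambda$. Write $S_{\lambda,h}(t)=e^{-tH^h_\lambda}$. The map $I_h$ extends a lattice function constantly over the cells $Q_h(n)=h(n+[-\frac12,\frac12)^N)$, and $P_h=I_h^*$ takes cell averages.

For $\lambda>C(N)$, the bottom $-\mu=-\mu_N(\lambda)<0$ of the spectrum of $H_\lambda$ is a simple isolated eigenvalue with a positive normalized eigenfunction $\phi$ \cite[Proposition~3.4]{L3}. Theorem~1.1 of \cite{L3} states that $h^2\log u_h(t,x)-\mu t\to0$ uniformly for $t\ge\tau>0$ and bounded $x$, when the initial values are samples of a nonzero nonnegative $f\in C_c(\R^N\setminus\{0\})$. The finer behavior is governed by the norm
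\[
 \rho(x)=\max\{\xi\cdot x:\Lambda(\xi)\le\mu\},\qquad
 \Lambda(\xi)=2\sum_{j=1}^N(\cosh\xi_j-1).
\]

\begin{theorem}\label{thm:blowup}
Let $\lambda>C(N)$, let $f\in L^2(\R^N)$ be nonnegative and nonzero, and let $u_h(t)=S_{\lambda,h}(t)P_hf$. If $f\in C_c(\R^N)$, its samples may replace $P_hf$. Put
\[
 m_h=\sum_{n\in\Omega}\phi(n)u_h(0,hn),\qquad
 \rho_f=\min_{y\in\operatorname{supp}f}\rho(y).
\]
Then $h\log m_h\to-\rho_f$ as $h\downarrow0$, and the following hold for all $R>1$ and $\tau>0$.
\begin{enumerate}
\item There is a positive continuous function $\mathcal A$ on the unit sphere, depending only on $N$ and $\lambda$, such that, uniformly for $t\ge\tau$ and $x\in h\Omega$ with $1/R\le|x|\le R$,
\[
 u_h(t,x)=(1+o(1))\,m_h\,\mathcal A\Bigl(\frac x{|x|}\Bigr)
 \Bigl(\frac h{|x|}\Bigr)^{(N-1)/2}
 \exp\Bigl(\frac{\mu t}{h^2}-\frac{\rho(x)}h\Bigr).
\]
\item Uniformly for all $t\ge0$ and $x\in h\Omega$ with $|x|\le R$,
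\[
 h\log\bigl(1+u_h(t,x)\bigr)=\Bigl(\frac{\mu t}h-\rho(x)-\rho_f\Bigr)_++o(1).
\]
\end{enumerate}
\end{theorem}

Thus exponential growth reaches $x$ at time $h(\rho(x)+\rho_f)/\mu+o(h)$. The norm $\rho$ is familiar from the decay of the massive lattice Green function \cite{NS,MS} and from the fronts of branching random walks with finitely many catalysts \cite{CH,Bu}. Here the potential has infinite range, and the datum varies with $h$.

\subsection{Relation to the continuum evolution}

For $0\le\lambda\le A_N$, put
\[
 p=\frac{N-2}2,\qquad \nu=\sqrt{A_N-\lambda},\qquad r=|x|,
\]
and let $\T=-\Delta-\lambda r^{-2}$ on $\D=C_c^\infty(\R^N\setminus\{0\})$. If $0<\nu<1$, the elements of $\Dom(\T^*)$ behave like $ar^{-p-\nu}+br^{-p+\nu}$ at the origin. The selfadjoint extensions of $\T$ are then the operators $\Hc^\beta$, $-\infty\le\beta<\infty$, defined by $b=-\beta a$. The value $\beta=-\infty$ means $a=0$ and gives the Friedrichs extension. The value $\beta=0$ gives the Krein extension. See \cite{BDG,DR}.

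Let $E_h$ be the spectral projection of $H^h_\lambda$ for $(0,\infty)$. Section~\ref{sec:energy} defines a finite set $\Sigma_N\subset[C(N),A_N)$, which is empty for $N\le8$ and has least element $C(N)$ for $N\ge9$.

\begin{theorem}\label{thm:limit}
Let $\lambda$, the extension $\Hc$ of $\T$, and $\varepsilon$ be given by a line of the table.
\begin{center}
\begin{tabular}{clll}
\toprule
 & Coupling & $\Hc$ & $\varepsilon(h)$\\
\midrule
\textup{(a)} & $0\le\lambda<A_N$, $\lambda\notin\Sigma_N$ & Friedrichs & $h^{\min\{1,2\nu\}}$\\
\textup{(b)} & $\lambda=C(N)$, $3\le N\le8$ & Friedrichs & $1/|\log h|$\\
\textup{(c)} & $\lambda=C(9)$, $N=9$ & Krein & $h^{1-\nu}$\\
\textup{(d)} & $\lambda=C(N)$, $N\ge10$ & Friedrichs & $h^{\min\{1,\nu-1\}}$\\
\bottomrule
\end{tabular}
\end{center}
Here $0<\nu<1$ in \textup{(c)} and $\nu>1$ in \textup{(d)}. If $\nu=2$ in \textup{(d)}, multiply $\varepsilon(h)$ by $|\log h|^{1/2}$. Then, with $K=K(N,\lambda)$,
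\begin{equation}\label{normrate}
 \norm{I_hS_{\lambda,h}(t)E_hP_h-e^{-t\Hc}}_{L^2\to L^2}
 \le K\varepsilon(h/\sqrt t)\qquad(0<h\le\sqrt t/2).
\end{equation}
The rate is optimal, except possibly when $\nu<1/2$ in \textup{(a)} or $\nu=2$ in \textup{(d)}.

One has $E_h=I$ for $\lambda<C(N)$ and in cases \textup{(b)} and \textup{(c)}. Otherwise $I-E_h$ has finite rank independent of $h$, equal to one in \textup{(d)}. For every $\lambda\le C(N)$ and $f\in L^2(\R^N)$,
\begin{equation}\label{strong}
 \sup_{t\ge0}\norm{I_hS_{\lambda,h}(t)P_hf-e^{-t\Hc}f}_{L^2}\longrightarrow0.
\end{equation}
\end{theorem}

Outside case (c), the statement \eqref{strong} is due to \cite{L3}. In case (c) the lattice does not approximate the Friedrichs evolution of any nonzero $f\ge0$, because the two continuum resolvents differ by a rank-one operator whose kernel has a strict sign. Line (a) covers all $\lambda<C(N)$. It also shows that the divergence found in \cite{L3} for $C(N)<\lambda<A_N$ is carried by finitely many modes, if $\lambda\notin\Sigma_N$. We do not study the evolution of the remaining modes when $\lambda>C(N)$ and either $\lambda\in\Sigma_N$ or $\lambda\ge A_N$.

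The cause of (c) is a zero-energy resonance, as in the approximation of point interactions by scaled potentials \cite{AGHH}. Its presence depends on the inequality $C(9)>A_9-1$, which we prove in Section~\ref{sec:nine}. The norm resolvent theorems of \cite{NT,CGJ} require continuous potentials and do not apply here.

\subsection{Couplings that depend on the mesh}

Since $\norm{S_{\lambda,h}(t)}=e^{\mu_N(\lambda)t/h^2}$ for $\lambda>C(N)$, the stability of a family of couplings $\lambda_h$ depends on how $\mu_N$ vanishes at the threshold.

\begin{theorem}\label{thm:window}
Let $\nu=\sqrt{A_N-C(N)}$. As $\lambda\downarrow C(N)$, there are constants $c_N>0$ such that
\[
 \begin{aligned}
 \mu_N(\lambda)&\asymp\exp\bigl(-2\pi/\sqrt{\lambda-A_N}\bigr)&&(3\le N\le8),\\
 \mu_N(\lambda)&\sim c_N(\lambda-C(N))^{1/\nu}&&(N=9),\\
 \mu_N(\lambda)&\sim c_N(\lambda-C(N))&&(N\ge10).
 \end{aligned}
\]
For $N=9$ there is $c_*>0$ with the following property. If $\lambda_h\to C(9)$ and
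\[
 \beta_h:=c_*h^{-2\nu}(\lambda_h-C(9))\longrightarrow\beta\in[-\infty,\infty),
\]
then $I_hS_{\lambda_h,h}(t)P_h\to e^{-t\Hc^\beta}$ in operator norm for every $t>0$. Here $\Hc^\beta$ is taken at the coupling $C(9)$.
\end{theorem}

The last two laws parallel the continuum threshold theory of \cite{KS}. The first is known in physics for regularized continuum potentials \cite{KLSS}. A different exponential law, for a finitely supported attraction added to $H_{A_N}$, is proved in \cite{L2}.

Sections~\ref{sec:energy} and~\ref{sec:nine} concern the lattice Hardy form. Sections~\ref{sec:blowup}, \ref{sec:limit} and~\ref{sec:window} prove the three theorems in order. The letters $K$ and $c$ denote positive constants independent of $h$.

\section{Energy space and zero-energy solutions}\label{sec:energy}

Put $q_\lambda=\E-\lambda M$ and $\X=\{v:\E[v]+M[v]<\infty\}\supset\ell^2(\Omega)$. Radial cutoffs show that the space $c_{00}$ of finitely supported functions is dense in $\X$ \cite[Lemma~2.3]{L3}. Thus $\E\ge C(N)M$ on $\X$. For any function $z$ on $\Omega$ and $w\in c_{00}$, expanding the squares gives the ground-state identity
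\begin{equation}\label{gs}
 q_\lambda[zw]=\sum_{\{m,n\}\subset\Omega,\ m\sim n}z(m)z(n)(w(m)-w(n))^2
 +\sum_{\Omega}w^2zH_\lambda z.
\end{equation}
Taylor's formula gives, for real $\sigma$,
\begin{equation}\label{taylor}
 H_\lambda|n|^{-p-\sigma}=(A_N-\lambda-\sigma^2)|n|^{-p-\sigma-2}+O(|n|^{-p-\sigma-4}).
\end{equation}
Hence $\zeta=|n|^{-p}-\frac12|n|^{-p-1}>0$ satisfies $H_{A_N}\zeta\ge\frac14|n|^{-3}\zeta$ for $|n|>R_0$, with a suitable $R_0$. By \eqref{gs},
\begin{equation}\label{exterior}
 q_{A_N}[v]\ge\frac14\sum_\Omega|n|^{-3}v^2
 \qquad\text{if }v\in\X\text{ vanishes for }|n|\le R_0.
\end{equation}

In low dimensions this inequality extends to the whole lattice.

\begin{lemma}\label{lem:remainder}
If $3\le N\le8$, then $q_{A_N}[v]\ge c\sum|n|^{-3}v^2$ for all $v\in\X$.
\end{lemma}
\begin{proof}
By \cite[Proposition~2.1]{L2} (see also \cite{L1,Al}), there is a weight $w_N>0$ on $\Omega$ such that $q_{A_N}[v]\ge\sum w_Nv^2$. So $v_1=v\mathbf1_{|n|\le R_0}$ satisfies $q_{A_N}[v_1]\le K\norm{v_1}^2\le Kq_{A_N}[v]$. Since $q_{A_N}\ge0$, also $q_{A_N}[v-v_1]\le Kq_{A_N}[v]$. Apply \eqref{exterior} to $v-v_1$.
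\end{proof}

By \eqref{exterior}, $\E\ge A_NM$ on a subspace of finite codimension. The min--max principle shows that the spectrum of the form $\E$ in $\ell^2(\Omega,|n|^{-2})$ below $A_N$ consists of finitely many eigenvalues of finite multiplicity. We call this set $\Sigma_N$. Thus $\lambda<A_N$ belongs to $\Sigma_N$ exactly when $H_\lambda\psi=0$ has a nonzero solution in $\X$. Away from $\Sigma_N$ the resolvent is controlled uniformly near zero energy.

\begin{lemma}\label{lem:infsup}
Let $0\le\lambda<A_N$ and $\lambda\notin\Sigma_N$. Then $H_\lambda$ has trivial kernel and finitely many negative eigenvalues. With $\norm v_\kappa^2=\E[v]+\kappa^2\norm v^2$, for all small $\kappa>0$,
\[
 \norm v_\kappa\le K\sup_{0\ne w\in\ell^2}\frac{\ip{(H_\lambda+\kappa^2)v}w}{\norm w_\kappa}
 \qquad(v\in\ell^2),
\]
where $K$ does not depend on $\kappa$.
\end{lemma}
\begin{proof}
Let $d$ count the elements of $\Sigma_N$ below $\lambda$, with multiplicity. Then $q_\lambda\ge c\E$ on a subspace of codimension $d$. This and $\ell^2\subset\X$ give the first assertions. Also $q_\lambda$ is negative definite on a subspace of dimension $d$, which by density can be taken in $c_{00}$. For small $\kappa$, the form $q_\lambda+\kappa^2\norm\cdot^2$ is therefore at least $c\norm\cdot_\kappa^2$ on the first subspace and at most $-c\norm\cdot_\kappa^2$ on the second. By min--max, the operator representing it in $(\ell^2,\norm\cdot_\kappa)$ has no spectrum in $(-c,c)$.
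\end{proof}

From dimension nine onward, the threshold carries a positive solution.

\begin{lemma}\label{lem:psi}
Let $N\ge9$ and $\nu=\sqrt{A_N-C(N)}$. The solutions of $H_{C(N)}\psi=0$ in $\X$ are the multiples of one function $\psi\asymp|n|^{-p-\nu}$. For $\lambda$ near $C(N)$, and $v=\alpha\psi+w\in\X$ with $M(w,\psi)=0$,
\begin{equation}\label{split}
 q_\lambda[v]\ge(C(N)-\lambda)M[\psi]\alpha^2+c\,\E[w].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{transition}, $C(N)=\min\Sigma_N$. If $\psi$ is an eigenfunction, then $|\psi|$ also minimizes $\E/M$. It is thus a nonnegative solution on a connected graph, and has no zeros. So the eigenvalue is simple and we may take $\psi>0$. The gap above it gives \eqref{split}.

By \eqref{taylor}, the functions $z_\pm=|n|^{-p-\nu}(1\pm|n|^{-1})\in\X$ satisfy $\pm H_{C(N)}z_\pm\le0$ for $|n|>R_1$, with some $R_1\ge R_0+2$. Let $z$ be $cz_+-\psi$ or $\psi-Kz_-$, with constants chosen so that $z\le0$ for $R_1-1<|n|\le R_1$. Put $y=\max\{z,0\}\mathbf1_{|n|>R_1}\in\X$. Wherever $y>0$ we have $H_{C(N)}y\le H_{C(N)}z\le0$. Hence $q_{C(N)}[y]\le0$. But $q_{C(N)}[y]\ge\nu^2M[y]$ by \eqref{exterior}, so $y=0$.
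\end{proof}

In particular, $\psi\in\ell^2$ exactly when $\nu>1$. This holds for $N\ge10$. Indeed, $C(N)<A_N-1$ for $N=10,11$ by \cite[Lemma~4.7]{L3}, and $C(N)<2N\le A_N-1$ for $N\ge12$ by \cite[Theorem~1.1]{L1}.

\section{A lower bound in dimension nine}\label{sec:nine}

We use the method of reciprocal edge fields of \cite{Al3,Al}. Our field is built from a cubic polynomial, so that the vertex weight can be bounded by three exact moments.

\begin{proposition}\label{prop:nine}
One has $C(9)\ge34/3$. In particular, $0<A_9-C(9)\le11/12$.
\end{proposition}
\begin{proof}
Suppose that $t(x,y)=1/t(y,x)>0$ for neighbors $x,y\in\Omega$. The inequality $2v(x)v(y)\le t(x,y)v(x)^2+t(y,x)v(y)^2$ gives $\E[v]\ge\sum_x(18-\sum_yt(x,y))v(x)^2$. It therefore suffices to arrange that
\begin{equation}\label{goal}
 \sum_{y\sim x,\ y\ne0}t(x,y)\le18-\frac{34}{3s},\qquad s=|x|^2.
\end{equation}
Put
\[
 Q(\sigma)=1+2\sigma+3\sigma^2+\tfrac{13}7\sigma^3,\qquad
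 \sigma_{xy}=1-|y|^2/|x|^2.
\]
Since $|x\pm e_j|^2=s+1\pm2x_j$, the sums of $\sigma_{xy}$, $\sigma_{xy}^2$ and $\sigma_{xy}^3$ over the eighteen neighbors are $-18/s$, $(18+8s)/s^2$ and $-(18+24s)/s^3$. Hence
\begin{equation}\label{moments}
 18-\sum_{y\sim x}Q(\sigma_{xy})=\frac{12}s-\frac{66}{7s^2}+\frac{234}{7s^3}>\frac{34}{3s}.
\end{equation}
The last inequality is $7s^2-99s+351>0$, and this quadratic has discriminant $-27$. Next, $\sigma_{xy}+\sigma_{yx}=\sigma_{xy}\sigma_{yx}=-z$, where $z=(|y|^2-|x|^2)^2/(|x|^2|y|^2)$. Multiplying out,
\[
 Q(\sigma_{xy})Q(\sigma_{yx})=1+5z^2-\tfrac{715}{49}z^3,
\]
which is at least one for $z\le49/143$.

For an edge with $|x|<|y|$, set $t(y,x)=Q(\sigma_{yx})>0$ and $t(x,y)=1/t(y,x)$. Then $t(x,y)\le Q(\sigma_{xy})$ if $z\le49/143$. If the edge increases the modulus of a coordinate from $k$ to $k+1$, then $z=(2k+1)^2/(s(s+2k+1))$. For $k\ge3$ this is at most $49/144$, since $s\ge k^2$. For $k=0,1,2$ it is less than $49/143$ when $s\ge2,4,7$, respectively. Thus \eqref{moments} gives \eqref{goal}, except on the six orbits under signed permutations whose nonzero coordinates are
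\[
 (1),\quad(1,1),\quad(1,1,1),\quad(2),\quad(2,1),\quad(2,1,1).
\]

We redefine $t$ on the edges with both ends in these orbits, with reciprocal values on reversal. This affects no other vertex. The new values are
\[
\begin{gathered}
 (1)\to(1,1):\tfrac25,\qquad(1)\to(2):\tfrac14,\qquad
 (1,1)\to(1,1,1):0.483,\qquad(1,1)\to(2,1):0.28,\\
 (1,1,1)\to(2,1,1):\tfrac13,\qquad(2)\to(2,1):\tfrac23,\qquad(2,1)\to(2,1,1):0.7.
\end{gathered}
\]
The edges leaving the six orbits keep the values $1/Q(\sigma)$, with
\[
\begin{array}{c|ccccccc}
 \sigma&1/4&5/9&3/8&1/2&1/7&1/3&5/11\\\hline
 1/Q(\sigma)<&0.583&0.299&0.441&0.336&0.740&0.484&0.370
\end{array}
\]
The following table completes the verification of \eqref{goal}.
\[
\begin{array}{l|l|l}
 x&\text{upper bound for }\sum_yt(x,y)&18-34/(3s)>\\\hline
 (1)&16(2/5)+1/4=6.65&6.66\\
 (1,1)&2(5/2)+14(0.483)+2(0.28)=12.322&12.33\\
 (1,1,1)&3/0.483+12(0.583)+3(1/3)<14.21&14.22\\
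 (2)&4+16(2/3)+0.299<14.97&15.16\\
 (2,1)&1/0.28+3/2+14(0.7)+0.441+0.336<15.65&15.73\\
 (2,1,1)&3+2/0.7+12(0.740)+2(0.484)+0.370<16.08&16.11
\end{array}
\]
The last assertion follows from $A_9=49/4$ and \eqref{transition}.
\end{proof}

\section{The heat equation above the threshold}\label{sec:blowup}

Throughout this section $\lambda>C(N)$.

\subsection{The massive Green function}

Let $\mathsf p_t$ be the heat kernel of the Laplacian on all of $\Z^N$, and put $g=\int_0^\infty e^{-\mu t}\mathsf p_t\dd t$. The set $\{\Lambda\le\mu\}$ is smooth and strictly convex. For $x\ne0$, the maximum defining $\rho(x)$ is therefore attained at a single point $\xi(x)=\nabla\rho(x)$. This point depends continuously on $x/|x|$, and $x=T\nabla\Lambda(\xi(x))$ with $T\asymp|x|$.

The first assertion below is classical \cite{NS,MS}. We include a proof because we need uniformity in the direction.

\begin{lemma}\label{lem:green}
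There is a positive continuous function $\mathcal A_0$ on the sphere such that
\begin{equation}\label{OZ}
 g(n)=\bigl(\mathcal A_0(n/|n|)+o(1)\bigr)|n|^{-(N-1)/2}e^{-\rho(n)}\qquad(|n|\to\infty).
\end{equation}
Moreover, for $R\ge1$, $\Lambda(\xi)=\mu$ and $n\in\Z^N$,
\begin{equation}\label{3G}
 \sum_{|m|>R}\frac{e^{\xi\cdot m}g(m)}{|m|^2}\le\frac KR,\qquad
 \sum_{|m|>R}\frac{g(n-m)g(m)}{|m|^2}\le\frac KR\,g(n).
\end{equation}
\end{lemma}
\begin{proof}
The probability distribution $\mathsf p_t^\xi(m)=e^{\xi\cdot m-t\Lambda(\xi)}\mathsf p_t(m)$ has characteristic function $e^{t(\Lambda(\xi+i\theta)-\Lambda(\xi))}$, of modulus at most $e^{-2t\sum(1-\cos\theta_j)}$. Fourier inversion gives $\mathsf p_t^\xi\le K(1+t)^{-N/2}$. With $v=\nabla\Lambda(\xi)$, it also gives
\[
 t^{N/2}\mathsf p_t^\xi(m)=\prod_j(4\pi\cosh\xi_j)^{-1/2}
 \exp\Bigl(-\frac{(m_j-tv_j)^2}{4t\cosh\xi_j}\Bigr)+o(1)\qquad(t\to\infty),
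\]
uniformly in $m$ and in bounded $\xi$. Take $\xi=\xi(n)$, so that $n=Tv$ and $e^{\rho(n)}g(n)=\int_0^\infty\mathsf p_t^\xi(n)\dd t$. For bounded $\eta$, comparison with $\mathsf p_t^{\xi+\eta}$ yields
\[
 \mathsf p_t^\xi(n)\le K(1+t)^{-N/2}e^{(t-T)\eta\cdot v+Kt|\eta|^2}.
\]
Choosing $\eta=-c(t-T)v/(t+T)$ bounds the last factor by $e^{-c(t-T)^2/(t+T)}$. The times $t\le T/2$ are thus negligible. For the others, substitute $t=T+y\sqrt T$. Dominated convergence gives \eqref{OZ}, the limit being a Gaussian integral in $y$.

Let $\Lambda(\xi)=\mu$ and $G(m)=e^{\xi\cdot m}g(m)$. For $r\ge1$, convexity gives $\Lambda((1-1/r)\xi)\le(1-1/r)\mu$. Hence
\[
 \sum_{|m|\le r}G(m)\le e^{|\xi|}\sum_me^{(1-1/r)\xi\cdot m}g(m)
 =\frac{e^{|\xi|}}{\mu-\Lambda((1-1/r)\xi)}\le Kr.
\]
Dyadic summation proves the first bound in \eqref{3G}. For the second, take $\xi=\xi(n)$, with any admissible $\xi$ if $n=0$. The bound is unchanged when $g$ is replaced by $G$. By \eqref{OZ}, $G(m)\le K(1+|m|)^{-(N-1)/2}$ for all $m$, and the reverse estimate holds at $m=n$. If $|m|\le|n|/2$, then $G(n-m)\le KG(n)$. If $|m|>|n|/2$, then $G(m)\le KG(n)$ and $|n-m|\le3|m|$. In both regions we sum the remaining factor dyadically.
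\end{proof}

We shall also use the following comparison:
\begin{equation}\label{maxp}
 0<y\in\ell^2(\Omega),\quad(L+\mu)y\ge0\qquad\Longrightarrow\qquad y\ge cg\ \text{ on }\Omega.
\end{equation}
Indeed, choose $c$ so that this holds for $|n|=1$. Since $(L+\mu)(y-cg)\ge0$ for $|n|>1$, the function $y-cg$ cannot have a negative minimum there.

The potential changes the amplitude in \eqref{OZ}, but not the decay.

\begin{proposition}\label{prop:phi}
The ground state $\phi$ satisfies \eqref{OZ} with a positive continuous function $\mathcal A$ in place of $\mathcal A_0$.
\end{proposition}
\begin{proof}
On the full lattice $\phi=g*\varrho$, where $\varrho(m)=\lambda|m|^{-2}\phi(m)$ for $m\ne0$ and $\varrho(0)=-\sum_{|m|=1}\phi(m)$. Let $\mathcal Ty=\lambda\,g*(|m|^{-2}\mathbf1_{|m|>R}\,y)$. For large $R$, this positivity preserving operator has $\ell^2$ norm at most $1/2$, and $\mathcal Tg\le g/2$ by \eqref{3G}. Since $\phi\le Kg+\mathcal T\phi$, iteration gives $\phi\le2Kg$. By \eqref{maxp}, also $\phi\ge cg$ on $\Omega$.

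For fixed $m$, \eqref{OZ} gives $g(n-m)/g(n)=e^{\xi(n)\cdot m}+o(1)$. Since $\phi\le Kg$, the two bounds in \eqref{3G} control the tails, and
\[
 \frac{\phi(n)}{g(n)}=\sum_m\varrho(m)e^{\xi(n)\cdot m}+o(1).
\]
The series converges uniformly, so its sum is a continuous function of $n/|n|$. It is positive because $\phi\ge cg$.
\end{proof}

\subsection{The profile and the onset of blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Put $s=t/h^2$, $f_h(n)=u_h(0,hn)$ and $U(s)=e^{-sH_\lambda}f_h$. Then $u_h(t,hn)=U(s,n)$ and $\norm{f_h}_{\ell^2}\le Kh^{-N/2}$. By Proposition~\ref{prop:phi}, $h\log\phi(n)=-\rho(hn)+o(1)$ uniformly for bounded $hn$.

\emph{Step 1: the coefficient $m_h$.}
Fix $\epsilon>0$. The function $f$ has positive integral over some closed ball that avoids the origin and on which $\rho\le\rho_f+\epsilon/2$. So for small $h$ there is $n_h\in\Omega$ with
\[
 f_h(n_h)\ge c,\qquad\rho(hn_h)\le\rho_f+\epsilon.
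\]
Also $f_h(n)=0$ unless $\rho(n)\ge\rho_f/h-K$. Keeping the term $n_h$ for a lower bound, and using $\phi\le Ke^{-\rho}$ for an upper bound, we get $h\log m_h\to-\rho_f$.

\emph{Step 2: times $t\ge K_Rh$.}
Since $-\mu$ is simple and isolated, there is $\mu'<\mu$ such that
\[
 |U(s,n)-e^{\mu s}m_h\phi(n)|\le Kh^{-N/2}e^{\mu's}.
\]
For $|hn|\le R$ we have $m_h\phi(n)\ge e^{-K/h}$. If $K_R$ is large, it follows that
\[
 U(s,n)=e^{\mu s}m_h\phi(n)\bigl(1+O(e^{-(\mu-\mu')s/2})\bigr)\qquad(t\ge K_Rh).
\]
This proves (i), and (ii) for these times.

\emph{Step 3: the upper bound for $t\le K_Rh$.}
Let $Y=\lambda|n|^{-2}\mathbf1_{|n|\le\epsilon/h}$ and $H'=H_\lambda+Y$. Then $\norm{e^{-sH'}}\le e^{\lambda t/\epsilon^2}$, and $0\le e^{-sH'}\le e^{-sH_\lambda}$ entrywise. The identity $\ip{U(\sigma)}\phi=e^{\mu\sigma}m_h$ gives $U(\sigma)\le e^{\mu\sigma}m_h/\phi$ pointwise. Hence $YU(\sigma)\le e^{K\epsilon/h}e^{\mu\sigma}m_h\phi$ for small $h$, with $K$ independent of $\epsilon$. Duhamel's formula now yields
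\[
 U(s)=e^{-sH'}f_h+\int_0^se^{-(s-\sigma)H'}YU(\sigma)\dd\sigma
 \le Kh^{-N/2}e^{\lambda t/\epsilon^2}+s\,e^{K\epsilon/h}e^{\mu s}m_h\phi.
\]
Take logarithms, let $h\downarrow0$, and then let $\epsilon\downarrow0$.

\emph{Step 4: the lower bound.}
Let $\mathsf k_\sigma$ be the kernel of $e^{-\sigma H_\lambda}$ and put $o=e_1$. By \eqref{maxp},
\[
 \int_0^\infty e^{-\mu\sigma}e^{-\sigma L}(n,o)\dd\sigma\ge cg(n).
\]
The times $\sigma>\sigma_n:=(\rho(n)+\epsilon/h)/\mu$ contribute at most $\mu^{-1}e^{-\rho(n)-\epsilon/h}$. Since $\mathsf k_\sigma\ge e^{-\sigma L}$ entrywise, \eqref{OZ} gives, for bounded $hn$ and small $h$, a time $\sigma\le\sigma_n$ with
\[
 \mathsf k_\sigma(n,o)\ge e^{\mu\sigma-\rho(n)-\epsilon/h}.
\]
Let $\sigma'$ be the corresponding time for $n_h$. If $\mu t/h\ge\rho(hn)+\rho_f+3\epsilon$, then $\sigma+\sigma'\le s$. The spectral theorem gives $\mathsf k_\sigma(o,o)\ge\phi(o)^2e^{\mu\sigma}$ at every time, so
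\[
 U(s,n)\ge\mathsf k_\sigma(n,o)\,\mathsf k_{s-\sigma-\sigma'}(o,o)\,\mathsf k_{\sigma'}(o,n_h)f_h(n_h)
 \ge c\,e^{\mu s-\rho(n)-(\rho_f+3\epsilon)/h}.
\]
For smaller $t$, the positive part in (ii) is at most $3\epsilon$, and $U\ge0$ suffices.
\end{proof}

\section{Convergence to the continuum heat equation}\label{sec:limit}

We identify $v\in\ell_h^2$ with $I_hv$, so that $P_h$ is an orthogonal projection in $L^2(\R^N)$. Norms without a subscript are now $L^2$ norms or operator norms. Products with a lattice function are formed at the lattice points. Put $\E_h[v]=h^{N-2}\E[v(h\,\cdot)]$ and $M_h[v]=h^{N-2}M[v(h\,\cdot)]$, so that $\E_h\ge C(N)M_h$. Fix a smooth radial cutoff $\chi$, equal to one for $r\le1$ and to zero for $r\ge2$, and let $\omega=|\mathbb S^{N-1}|$.

\subsection{The continuum realizations}

On spherical harmonics of degree $\ell$, the operator $\T$ reduces to a Bessel operator of order $\nu_\ell=(\nu^2+\ell(\ell+N-2))^{1/2}$, and $\nu_\ell\ge\sqrt2$ for $\ell\ge1$. We use the following standard consequences \cite{BDG,DR}. Let $s>0$. If $\nu\ge1$, then $(\T+s)\D$ is dense. If $0\le\nu<1$, its orthogonal complement is spanned by
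\[
 k=r^{-p}\mathrm K_\nu(\sqrt s\,r),
\]
where $\mathrm K_\nu$ is the modified Bessel function. For $0<\nu<1$, every $u\in\Dom(\T^*)$ has the form $u_0+\chi\,(ar^{-p-\nu}+br^{-p+\nu})$ with $u_0\in\Dom(\overline\T)$, and
\begin{equation}\label{wronski}
 \ip{\T^*u}{u'}-\ip u{\T^*u'}=2\nu\omega\,(ba'-ab').
\end{equation}
Both coefficients of $k$ are then nonzero. For $\nu=0$, the singular part is $\chi r^{-p}(b-a\log r)$, the factor $2\nu$ is omitted from \eqref{wronski}, and $k$ has $a=1$. In both cases $a=0$ defines the Friedrichs extension.

We also need a Rellich inequality. If $0\le\delta\le1/2$ and $\nu\ne1-\delta$, then
\begin{equation}\label{rellich}
 \norm{r^\delta\Delta u}+\norm{r^{\delta-2}u}\le K\norm{r^\delta\T u}\qquad(u\in\D).
\end{equation}
To see this, write each radial component as $r^{-p+1-\delta}y(\log r)$. The weighted norms become $L^2(\R)$ norms, and $r^2\T$ acts on $y$ by the Fourier multiplier $\nu_\ell^2-(1-\delta+i\tau)^2$. Its modulus is at least $|\nu_\ell^2-(1-\delta)^2|\ge c$. This bounds the second term, and the first follows.

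\subsection{Reduction to one scalar}

The consistency error is of order $h$ when it is tested against lattice functions of finite energy.

\begin{lemma}\label{lem:consistency}
Let $u\in\D$ and $0\le\delta\le1/2$. Let $v$ be a lattice function such that $\tilde v=r^{-\delta}v$ has finite $\E_h$ and $M_h$. Then $B_h(u,v)=\ip{H^h_\lambda P_hu}v-\ip{\T u}v$ satisfies
\[
 |B_h(u,v)|\le Kh\bigl(\norm{r^\delta\Delta u}+\norm{r^{\delta-2}u}\bigr)\E_h[\tilde v]^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\bar u$ consist of the averages over all cells, including $Q_h(0)$. Averaging commutes with $\Delta_h$, so
\[
 \ip{\Delta_h\bar u-\Delta u}v
 =\sum_j\int_{-h}^h\frac{h-|\sigma|}{h^2}\ip{\partial_j^2u}{v(\cdot-\sigma e_j)-v}\dd\sigma.
\]
On $Q_h(n)$, the difference $v(\cdot-\sigma e_j)-v$ is zero or a difference of $v$ along an edge at $hn$. Also $\int_{Q_h(n)}r^{-2\delta}\le Kh^N(h+|hn|)^{-2\delta}$. By the discrete product rule,
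\[
 \int r^{-2\delta}\bigl(v(x-\sigma e_j)-v(x)\bigr)^2\dd x
 \le Kh^2\bigl(\E_h[\tilde v]+M_h[\tilde v]\bigr)\le Kh^2\E_h[\tilde v].
\]
The weighted Calder\'on--Zygmund inequality $\norm{r^\delta\partial_j^2u}\le K\norm{r^\delta\Delta u}$, valid for $|\delta|<N/2$ \cite{St}, gives the required bound for this term.

Replacing $\bar u$ by $P_hu$ changes it by at most $h^{N-2}|\bar u(0)|\sum_{|n|=1}|v(hn)|$. Here
\[
 |\bar u(0)|\le Kh^{2-\delta-N/2}\norm{r^{\delta-2}u},\qquad
 |v(hn)|\le h^{1+\delta-N/2}M_h[\tilde v]^{1/2}.
\]
Finally, $\bigl||hn|^{-2}-r^{-2}\bigr|\le Khr^{-2}|hn|^{-1}$ on $Q_h(n)$ for $n\ne0$. So the potential contributes at most $Kh\norm{r^{\delta-2}u}M_h[\tilde v]^{1/2}$.
\end{proof}

Let $u\in\D$, $f=(\T+s)u$, and let $v\in\ell_h^2$ solve $(H^h_\lambda+s)v=P_hg$. Then
\begin{equation}\label{duality}
 \ip fv-\ip ug=\ip{P_hu-u}g-B_h(u,v).
\end{equation}
Poincar\'e's inequality on the cells, and Hardy's inequality on the central cell, give $\norm{P_hu-u}\le Kh\norm{\nabla u}$. For $\nu\ne1$, \eqref{rellich} gives $\norm{\nabla u}^2\le\norm u\norm{\Delta u}\le K\norm f^2$. Hence
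\begin{equation}\label{basic}
 |\ip fv-\ip ug|\le Kh\norm f\bigl(\norm g+\E_h[v]^{1/2}\bigr)\qquad(\nu\ne1).
\end{equation}

Let $\Hc$ be a selfadjoint extension of $\T$. When the resolvents exist, write
\[
 R_h=(H^h_\lambda+s)^{-1}P_h,\quad\Rc=(\Hc+s)^{-1},\quad D_h=R_h-\Rc,\quad
 \eta_h=h+h\sup_{\norm g=1}\E_h[R_hg]^{1/2}.
\]
Up to an error $\eta_h$, the difference $D_h$ has rank at most one.

\begin{lemma}\label{lem:rankone}
If $\nu>1$, then $\norm{D_h}\le K\eta_h$. If $0\le\nu<1$, there is $\theta_h\in\R$ with
\[
 \norm{D_h-\theta_h\,k\otimes k}\le K\eta_h.
\]
In that case, $\norm{D_h}\le K(\eta_h+|\ip{D_hF}F|)$ for every fixed $F$ with $\ip Fk\ne0$.
\end{lemma}
\begin{proof}
By \eqref{basic}, $\norm{D_hf}\le K\eta_h\norm f$ on the closure of $(\T+s)\D$. For $\nu>1$ this is all of $L^2$. Otherwise let $\Pi$ be the projection onto $k$. Since $D_h$ is selfadjoint, both terms of $D_h-\Pi D_h\Pi=D_h(I-\Pi)+(I-\Pi)D_h\Pi$ have norm at most $K\eta_h$.
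\end{proof}

To estimate $\theta_h$ we use trial functions. If $U_h,F_h\in\ell_h^2$ and $d_h=(H^h_\lambda+s)U_h-F_h$, then
\begin{equation}\label{trial}
 \ip{R_hF_h}{F_h}=\ip{U_h}{F_h}-\ip{U_h}{d_h}+\ip{R_hd_h}{d_h}.
\end{equation}

\subsection{The resonance in dimension nine}

In this subsection $N=9$ and $\lambda=C(9)$. By Proposition~\ref{prop:nine}, $0<\nu<1$. Put $G=r^{-p-\nu}$. The consistency estimate on the unit lattice identifies the behavior of $\psi$ at infinity.

\begin{lemma}\label{lem:resonance}
After multiplication of $\psi$ by a positive constant, $I_1\psi-G\in L^2(\R^9)$.
\end{lemma}
\begin{proof}
Since $H_\lambda\psi=0$, Lemma~\ref{lem:consistency} with $h=1$ and \eqref{rellich} give $|\ip{\T u}\psi|\le K\norm{\T u}$ on $\D$. By the Riesz theorem there is $e\in L^2$ such that $\Psi=I_1\psi-e$ solves $\T\Psi=0$ in distributions away from the origin. Each spherical component of $\Psi$ is a combination of $r^{-p+\nu_\ell}$ and $r^{-p-\nu_\ell}$. The first is excluded because $\Psi/r$ is square integrable at infinity. For $\ell\ge1$, the second is excluded because $\Psi$ is square integrable near zero. Thus $\Psi$ is a multiple of $G$. The multiple is positive because $\psi>0$ and $\psi\notin\ell^2$.
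\end{proof}

Fix this normalization, and put $\psi_h(x)=h^{-p-\nu}\psi(x/h)$ and $c_*=M[\psi]/(2\nu\omega)$. By scaling,
\begin{equation}\label{psih}
 \norm{\psi_h-G}\le Kh^{1-\nu},\qquad
 \E_h[\psi_h]=C(9)M_h[\psi_h],\qquad M_h[\psi_h]=2\nu\omega c_*h^{-2\nu}.
\end{equation}
For later use, the next estimate allows the coupling to vary.

\begin{lemma}\label{lem:coercive}
Let $\lambda_h\to C(9)$, and suppose that $\beta_h=c_*h^{-2\nu}(\lambda_h-C(9))$ is bounded above. For large $s$ and small $h$, every $v=\alpha\psi_h+w\in\ell_h^2$ with $M_h(w,\psi_h)=0$ satisfies
\[
 \ip{(H^h_{\lambda_h}+s)v}v\ge c\bigl(\alpha^2+\E_h[w]+\norm v^2\bigr).
\]
If $\beta_h\le0$, one may take $s=1$.
\end{lemma}
\begin{proof}
By \eqref{split}, $\ip{H^h_{\lambda_h}v}v\ge-2\nu\omega\beta_h\alpha^2+c\E_h[w]$. Fix $0<\delta\le1$. For small $h$, the norm of $\psi_h$ on the ball of radius $\delta$ is at least $c\delta^{1-\nu}$. The norm of $w$ there is at most $K\delta M_h[w]^{1/2}$. Hence
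\[
 |\alpha|\le K\delta^{\nu-1}\norm v+K\delta^\nu\E_h[w]^{1/2}.
\]
Choose first $\delta$ small and then $s$ large. If $\beta_h\le0$, take $\delta=1$.
\end{proof}

Our trial functions in this dimension are
\[
 U=\chi G,\qquad F=(\T^*+s)U,\qquad U_h=\chi\psi_h,\qquad F_h=(H^h_{C(9)}+s)U_h.
\]
They satisfy
\begin{equation}\label{quasimode}
 \norm{U_h-U}+\norm{F_h-F}\le Kh^{1-\nu}.
\end{equation}
The first bound follows from \eqref{psih}. For the second, note that $F_h=sU_h-[\Delta_h,\chi]\psi_h$. Let $G_h$ denote the samples of $G$, and let $e_h=\psi_h-G_h$. On $1/4\le r\le4$, the function $e_h$ has norm $O(h^{1-\nu})$ and satisfies $-\Delta_he_h=C(9)r^{-2}e_h+O(h^2)$. Test this equation with $e_h$ times a squared cutoff. It follows that the difference quotients of $e_h$ have norm $O(h^{1-\nu})$ on $1/2\le r\le3$. So $\norm{[\Delta_h,\chi]e_h}\le Kh^{1-\nu}$, while $\norm{[\Delta_h,\chi]G_h-[\Delta,\chi]G}\le Kh$ by Taylor's formula.

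\subsection{The resolvent estimates}

We now treat the four lines of the table.

\begin{proposition}\label{prop:resolvent}
In each case of Theorem~\ref{thm:limit}, for small $h$,
\[
 \norm{(H^h_\lambda+1)^{-1}E_hP_h-(\Hc+1)^{-1}}\le K\varepsilon(h).
\]
In case \textup{(b)}, this difference equals $-k\otimes k/(\omega|\log h|)+O(|\log h|^{-2})$.
\end{proposition}
\begin{proof}
Take $s=1$. The assertions about $E_h$ in Theorem~\ref{thm:limit} follow from Lemmas~\ref{lem:remainder}--\ref{lem:psi} and from the values of $\nu$ found above.

\emph{Case \textup{(a)}.}
The negative eigenvalues of $H^h_\lambda$ are at most $-ch^{-2}$. So inserting $E_h$ changes $R_h$ by $O(h^2)$, and it suffices to bound $D_h$. Lemma~\ref{lem:infsup} with $\kappa=h$ gives $\eta_h\le Kh$. This settles $\nu>1$.

For $0<\nu<1$, put $U=\chi r^{-p+\nu}\in\Dom(\Hc)$ and $F=(\Hc+1)U$. Then $\ip Fk\ne0$ by \eqref{wronski}. The samples $U_h,F_h$ are within $O(h)$ of $U,F$ in $L^2$. By \eqref{taylor} and scaling,
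\[
 |d_h|\le Kh^2r^{-p+\nu-4}\mathbf1_{r\le3}.
\]
Hence $|\ip{U_h}{d_h}|\le Kh^{2\nu}$. By Lemma~\ref{lem:infsup} and Hardy's inequality, $|\ip{R_hd_h}{d_h}|\le K\norm{rd_h}^2\le Kh^{2\nu}$. Now \eqref{trial} gives $|\ip{D_hF}F|\le K(h+h^{2\nu})$, and Lemma~\ref{lem:rankone} applies.

For $\nu=1$, let $v=R_hg$ and $\tilde v=r^{-\delta}v$. For $w\in\ell_h^2$, summation over the edges of $h\Omega$ gives
\[
 \ip{(H^h_\lambda+1)\tilde v}w-\ip g{r^{-\delta}w}
 =h^{N-2}\sum_{\{x,y\}}\bigl(|x|^{-\delta}-|y|^{-\delta}\bigr)\bigl(v(y)w(x)-v(x)w(y)\bigr).
\]
The last factor is $v(y)(w(x)-w(y))+w(y)(v(y)-v(x))$, and the first is $O(\delta h|x|^{-1-\delta})$. By Hardy's inequality the right side is at most $K\delta\,\E_h[\tilde v]^{1/2}\E_h[w]^{1/2}$ in modulus. Also $\norm{r^{-\delta}w}\le\norm w+M_h[w]^{1/2}$. For a small fixed $\delta>0$, Lemma~\ref{lem:infsup} therefore gives $\E_h[\tilde v]\le K\norm g^2$.

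Now let $u\in\D$ and $f=(\T+1)u$. Since $\lambda<A_N$, we have $\norm u_{H^1}\le K\norm f$. Thus $\T(\chi u)$ and $\Delta((1-\chi)u)$ have norm at most $K\norm f$. Apply Lemma~\ref{lem:consistency} and \eqref{rellich} to $\chi u$ with this $\delta$, and Lemma~\ref{lem:consistency} to $(1-\chi)u$ with $\delta=0$. We obtain $|B_h(u,v)|\le Kh\norm f\norm g$. Then \eqref{duality} and the density of $(\T+1)\D$ give $\norm{D_h}\le Kh$.

\emph{Case \textup{(b)}.}
Lemma~\ref{lem:remainder} reads $\ip{H^h_\lambda v}v\ge ch\norm{r^{-3/2}v}^2$. Since $r^{-2}\le h^{1/3}r^{-3}+h^{-2/3}$, it gives $M_h[R_hg]\le Kh^{-2/3}\norm g^2$. Hence $\eta_h\le Kh^{2/3}$.

Write $\varepsilon=1/|\log h|$, and put
\[
 U=\varepsilon\chi r^{-p}\log(r/h)=\chi r^{-p}(1+\varepsilon\log r),\qquad F=(\T^*+1)U.
\]
The function $U+\varepsilon k$ has no logarithmic term, so $\Rc F=U+\varepsilon k$. By \eqref{wronski}, $\ip Fk=\omega+O(\varepsilon)$, and $\norm F\le K$. The samples $U_h,F_h$ are within $O(h^{1/2})$ of $U,F$, and
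\[
 |d_h|\le K\varepsilon h^2r^{-p-4}\log(2r/h)\mathbf1_{r\le3}.
\]
Thus $|\ip{U_h}{d_h}|\le K\varepsilon^2$ and $\ip{R_hd_h}{d_h}\le Kh^{-1}\norm{r^{3/2}d_h}^2\le K\varepsilon^2$. By \eqref{trial}, $\ip{D_hF}F=-\omega\varepsilon+O(\varepsilon^2)$. Lemma~\ref{lem:rankone} gives $\theta_h=-\varepsilon/\omega+O(\varepsilon^2)$.

\emph{Case \textup{(c)}.}
Lemma~\ref{lem:coercive} and \eqref{psih} give $\eta_h\le Kh^{1-\nu}$. The function $U=\chi G$ lies in the domain of the Krein extension, so $\Rc F=U$. Also $R_hF_h=U_h$. Hence \eqref{quasimode} gives $\norm{D_hF}\le Kh^{1-\nu}$. Since $\ip Fk\ne0$ by \eqref{wronski}, Lemma~\ref{lem:rankone} applies.

\emph{Case \textup{(d)}.}
Let $\psi_h$ now be the multiple of $\psi(\cdot/h)$ of norm one. Then $E_h=I-\psi_h\otimes\psi_h$ and $\E_h[\psi_h]\le Kh^{-2}$. By Lemma~\ref{lem:psi}, $\psi_h\asymp h^{\nu-1}r^{-p-\nu}$ on $h\Omega$. Summation gives $\norm{\min\{r,1\}\psi_h}\le K\varepsilon(h)$, and hence
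\begin{equation}\label{pair}
 |\ip y{\psi_h}|\le K\varepsilon(h)\bigl(\norm{y/r}+\norm y\bigr).
\end{equation}
Let $g\perp\psi_h$, and write $v=R_hg=\alpha\psi_h+w$ with $M_h(w,\psi_h)=0$. By \eqref{split}, $\E_h[w]\le K\norm g^2$. Since $v\perp\psi_h$, we have $\alpha=-\ip w{\psi_h}$, while $\norm w\le\norm g+|\alpha|$. So \eqref{pair} gives $|\alpha|\le K\varepsilon(h)\norm g$. Therefore $h\E_h[v]^{1/2}\le K\varepsilon(h)\norm g$, and \eqref{basic} yields $\norm{R_hg-\Rc g}\le K\varepsilon(h)\norm g$. It remains to test with $g=\psi_h$, which $E_h$ annihilates. Applying \eqref{pair} and the continuum Hardy inequality to $y=\Rc f$ gives $\norm{\Rc\psi_h}\le K\varepsilon(h)$.
\end{proof}

\subsection{From resolvents to the heat evolution}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Put $W_h(t)=S_{\lambda,h}(t)E_hP_h$. For $z\notin[0,\infty)$, let $\mathcal R_h(z)=(H^h_\lambda-z)^{-1}E_hP_h$ and $\mathcal R(z)=(\Hc-z)^{-1}$. Both families satisfy the resolvent identity, so
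\[
 \mathcal R_h(z)-\mathcal R(z)
 =\bigl(I+(z+1)\mathcal R_h(z)\bigr)\bigl(\mathcal R_h(-1)-\mathcal R(-1)\bigr)\bigl(I+(z+1)\mathcal R(z)\bigr).
\]
On the boundary of the half-strip $\{\operatorname{Re}z>-1,\ |\operatorname{Im}z|<1\}$, both resolvents have norm at most one. Integrate against $e^{-z}$ along this boundary. Proposition~\ref{prop:resolvent} gives \eqref{normrate} for $t=1$ and small $h$. For the other $h\le1/2$, the left side is at most two. The Friedrichs and Krein extensions are homogeneous under dilations, so the left side of \eqref{normrate} depends only on $h/\sqrt t$. This proves \eqref{normrate}.

For $f=e^{-\tau\Hc}f_0$ with $\tau>0$, we have
\[
 W_h(t)f-e^{-t\Hc}f=W_h(t)\bigl(e^{-\tau\Hc}-W_h(\tau)\bigr)f_0+\bigl(W_h(t+\tau)-e^{-(t+\tau)\Hc}\bigr)f_0.
\]
This tends to zero uniformly for $t\ge0$, and such $f$ are dense. In case (d), $\psi_h$ tends weakly to zero by \eqref{pair}, so $E_h$ may be omitted. This proves \eqref{strong}.

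For optimality, use the explicit solutions
\[
 u(t)=(1+t)^{-1\mp\nu}\,r^{-p\pm\nu}e^{-r^2/(4+4t)},
\]
with upper signs for the Friedrichs extension and lower signs for the Krein extension. The error $W_h(1)u(0)-u(1)$ has norm at least $\norm{u(1)-P_hu(1)}\ge ch$. In case (c), the central cell alone contributes $ch^{1-\nu}$. In case (d), pairing the error with $\psi_h$ gives the lower bound $\ip{u(1)}{\psi_h}\ge ch^{\nu-1}$. In case (b), a rate $o(1/|\log h|)$ would pass to the resolvents by scaling and the Laplace transform, contrary to Proposition~\ref{prop:resolvent}.
\end{proof}

\section{The growth exponent near the threshold}\label{sec:window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{Step 1: dimension nine.}
Let $\T$ have coupling $C(9)$. Choose $s$ as in Lemma~\ref{lem:coercive}, with $\Hc^\beta+s\ge1$, and put $R_h=(H^h_{\lambda_h}+s)^{-1}P_h$. The change of coupling adds to \eqref{duality} the term $(\lambda_h-C(9))M_h(P_hu,v)$. By \eqref{rellich}, its modulus is at most $K|\lambda_h-C(9)|\norm f\norm v$. Since $\eta_h\le Kh^{1-\nu}$, the proof of Lemma~\ref{lem:rankone} gives
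\[
 R_h-(\Hc^\beta+s)^{-1}=\theta_h\,k\otimes k+o(1)
\]
in norm. It is therefore enough to prove weak convergence.

Fix $g$ and write $v_h=R_hg=\alpha_h\psi_h+w_h$ as in Lemma~\ref{lem:coercive}. The quantities $\alpha_h$, $M_h[w_h]$ and $\norm{v_h}$ are bounded. Along a subsequence, $v_h\rightharpoonup v$ and $\alpha_h\to\alpha$. The modified form of \eqref{basic} gives $(\T^*+s)v=g$. Let $a,b$ be the coefficients of $v$. By \eqref{psih}, $(v-\alpha G)/r\in L^2$. By \eqref{rellich}, $(v-aG)/r$ is square integrable near zero, whereas $G/r$ is not. Hence $a=\alpha$.

Pair the equation for $v_h$ with $U_h=\chi\psi_h$:
\[
 \ip g{U_h}-\ip{v_h}{F_h}=(C(9)-\lambda_h)M_h(v_h,\chi\psi_h)=-2\nu\omega\beta_h\alpha_h+o(1).
\]
Here we used $M_h(w_h,\psi_h)=0$ and $M_h(v_h,(1-\chi)\psi_h)=O(1)$. By \eqref{quasimode} and \eqref{wronski}, the left side tends to $2\nu\omega b$. So $b=-\beta a$ if $\beta$ is finite, and $a=0$ if $\beta=-\infty$. Thus $v=(\Hc^\beta+s)^{-1}g$. The resolvents converge in norm, and the contour argument gives the convergence of the semigroups.

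The expansion of $\mathrm K_\nu$ at zero shows that $\Hc^1$ has exactly one negative eigenvalue $-\kappa^2$, where $(\kappa/2)^{2\nu}=\Gamma(1+\nu)/\Gamma(1-\nu)$. Given $\lambda>C(9)$, choose $h$ so that $\beta_h=1$. Convergence of the semigroup norms gives $\mu_9(\lambda)/h^2\to\kappa^2$. This is the stated law, with $c_9=\kappa^2c_*^{1/\nu}$.

\emph{Step 2: dimensions $N\ge10$.}
Put $c_N=M[\psi]/\norm\psi^2$, with norms in $\ell^2(\Omega)$. The test function $\psi$ gives $\mu_N(\lambda)\ge c_N(\lambda-C(N))$. Conversely, in \eqref{split} we have
\[
 |\alpha|\,\norm{\psi\mathbf1_{|n|\le R}}\le\norm v+KR\,\E[w]^{1/2}.
\]
Taking $R$ large gives $\alpha^2\norm\psi^2\le(1+\epsilon)\norm v^2+K_\epsilon\E[w]$ for any $\epsilon>0$. For $\lambda$ close to $C(N)$, the last term is absorbed in \eqref{split}. Hence $\mu_N(\lambda)\le(1+\epsilon)c_N(\lambda-C(N))$.

\emph{Step 3: the lower bound for $3\le N\le8$.}
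Write $\lambda=A_N+\gamma^2$. For a large fixed $D$, define $\gamma'$ and $R$ by $\log R=\pi/\gamma'=\pi/\gamma+D$. Let $z=|n|^{-p}\sin(\gamma'\log|n|)$ and $y=z\mathbf1_{|n|\le R}\ge0$. Since $z\le0$ just outside this ball, Taylor's formula gives, for $|n|\le R$,
\[
 H_\lambda y\le H_\lambda z=-(\gamma^2-\gamma'^2)|n|^{-2}y+O\bigl(\gamma'|n|^{-p-4}\log(2|n|)\bigr).
\]
We have $y\le\gamma'|n|^{-p}\log|n|$, $M[y]\ge c/\gamma'$ and $\gamma^2-\gamma'^2\ge2D\gamma'^3/\pi$. Thus $q_\lambda[y]\le(K-cD)\gamma'^2\le-\gamma'^2$ if $D$ is large. Also $y\le\gamma'|n|^{-p}\log(R/|n|)$, so $\norm y^2\le K\gamma'^2R^2$. Hence $\mu_N(\lambda)\ge cR^{-2}\ge ce^{-2\pi/\gamma}$.

\emph{Step 4: the upper bound for $3\le N\le8$.}
Now put $\log R=\pi/\gamma-2D$, assume $\gamma D\le1$, and let
\[
 \Phi(r)=\frac{\sin\bigl(\gamma(\log r+D)\bigr)}{\sin(\gamma D)}.
\]
Then $\Phi(1)=1$, $\Phi\ge1$ on $[1,R]$, and $|\Phi^{(j)}|\le KD^{-1}r^{-j}$ for $1\le j\le4$. Take $\zeta$ from Section~\ref{sec:energy}. Since $(r\partial_r)^2\Phi=-\gamma^2\Phi$ and $r\zeta'/\zeta=-p+O(1/r)$, Taylor's formula gives
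\[
 H_\lambda(\zeta\Phi)=\Phi H_{A_N}\zeta+O(D^{-1}|n|^{-3}\zeta).
\]
For large $D$ it follows that
\[
 \zeta\Phi\,H_\lambda(\zeta\Phi)\ge\zeta H_{A_N}\zeta-KD^{-1}|n|^{-3}\zeta^2\qquad(|n|\le R).
\]
For $|n|>R_0$ this uses $\Phi\ge1$ and $H_{A_N}\zeta\ge\frac14|n|^{-3}\zeta$. For $|n|\le R_0$ it uses $\Phi=1+O(1/D)$. Apply \eqref{gs} to $\zeta\Phi$ and to $\zeta$. For $w$ supported in $|n|\le R-1$, we obtain
\[
 q_\lambda[\zeta\Phi w]\ge q_{A_N}[\zeta w]-KD^{-1}\sum|n|^{-3}(\zeta w)^2\ge0,
\]
by Lemma~\ref{lem:remainder}, if $D$ is large enough.

Finally, choose cutoffs with $\chi_1^2+\chi_2^2=1$ and Lipschitz constants $O(1/R)$, such that $\chi_1=1$ for $|n|\le R/4$ and $\chi_1=0$ for $|n|\ge R/2$. Then
\[
 q_\lambda[v]\ge q_\lambda[\chi_1v]+q_\lambda[\chi_2v]-KR^{-2}\norm v^2\ge-KR^{-2}\norm v^2,
\]
because $q_\lambda[\chi_1v]\ge0$ and $M[\chi_2v]\le16R^{-2}\norm v^2$. Hence $\mu_N(\lambda)\le Ke^{-2\pi/\gamma}$.
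\end{proof}

\end{document}
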